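# Neutrino mass bounds from approximate μ-τ reflection symmetry and unified neutrino mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two inequalities obeyed by Majorana neutrino mass matrices with an approximate μ-τ reflection symmetry. They hold to all orders in the symmetry breaking, for all Majorana phases, and for all four unified mixing matrices. For a breaking of at most 10%, the NuFIT 7.0 best-fit points require $\sum m_i>0.125$ eV for the inverted ordering and $\sum m_i>0.080$ eV for the normal ordering. Oscillations alone give 0.100 eV and 0.059 eV. The DESI limits in ΛCDM therefore exclude the approximate symmetry at both best-fit points. With $\sum m_i<0.0642$ eV, the normal ordering survives only if $0.463<\sin^2\theta_{23}<0.543$ and the Dirac phase is within $23^\circ$ of a maximal value. Hexagonal mixing is then excluded for both orderings in all four unified matrices.

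PACS Nos.: 14.60.Pq

## 1. Introduction

The origin of lepton mixing is still unknown. Proposed starting points include tribimaximal mixing (TBM) [1], bimaximal mixing (BM) [2], two golden ratio mixings (GRM1, GRM2) [3], hexagonal mixing (HM) [4] and democratic mixing (DM) [5]. All of them are contained in the unified mixing of Kumar [6]. Another approach is the μ-τ reflection symmetry of the Majorana mass matrix, which predicts $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$ [7,8].

Hyodo and Kitabayashi [9] combined the two approaches. They fixed $\theta_{23}$ and $\delta$ at their maximal values in two of the four unified matrices and let the Majorana phases break the symmetry by up to 10%. They found that cosmology excludes the inverted ordering (IO), while the normal ordering (NO) survives. Huang and Li [10] noted that the reality of $M_{ee}$ and $M_{\mu\tau}$ had been omitted, and found IO solutions at $\sum m_i=0.12$ eV. The exclusion in Ref. [9] rests on $\sum m_i\gtrsim0.10$ eV, which holds for IO with or without the symmetry. Newer data disfavor IO in general [11,12].

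The closest work on general breaking is that of Zhao [13], who computed the shifts of $\theta_{23}$ and $\delta$ to first order around the symmetric point. That expansion is not controlled at the present NO best fit, which lies $63^\circ$ away from $\delta=270^\circ$. Related studies treat breaking by Majorana phases [14], approximate μ-τ permutation symmetry [15], and matrices with μ-τ symmetric moduli [16].

Here we obtain bounds that need no expansion and apply to any mixing matrix. They turn nonmaximal $\theta_{23}$ or $\delta$ into a lower limit on $\sum m_i$. At the best-fit points, this strengthens the IO exclusion of Ref. [9] and extends it to NO. The bounds also cover the two unified matrices that were dropped there.

Section 2 recalls the unified mixing. The inequalities are derived in Sect. 3 and compared with data in Sect. 4. Section 5 summarizes the results.

## 2. Unified neutrino mixing

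We use the standard parametrization

$$
U=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix},\tag{1}
$$

and abbreviate $\sigma=s_{12}c_{12}$, $S=\sin2\theta_{23}$ and $C=\cos2\theta_{23}$. The departure from maximal $\delta$ will be measured by

$$
X=2\sigma S\cos\delta-s_{13}C\cos2\theta_{12},\qquad |X|\le1 .\tag{2}
$$

Equation (1) gives the asymmetries $\Delta_i=|U_{\mu i}|^2-|U_{\tau i}|^2$ (see Ref. [8]) as

$$
\Delta_3=-c_{13}^2C,\qquad \Delta_1=s_{13}X-s_{12}^2\Delta_3,\qquad \Delta_2=-\Delta_1-\Delta_3 .\tag{3}
$$

It follows that

$$
D\equiv\sum_i m_i^2\Delta_i=-c_{13}^2C\,(\Delta m_{32}^2+s_{12}^2\Delta m_{21}^2)-s_{13}X\,\Delta m_{21}^2 .\tag{4}
$$

The unified mixing [6] consists of four families of unitary matrices. With $N=(1+a^2+b^2)^{-1/2}$, the first column of $U_{23}$ and the second column of $U_{13}$ equal $N(a,b,1)^T$. The μ row of $U^{13}$ and the τ row of $U^{12}$ equal $N(1,b,a)$. Each family also has a rotation angle $\theta$ and a phase $\phi$. Reference [9] kept only $U_{23}$ and $U_{13}$ with $b=1$ and $\phi=270^\circ$, for which $C=X=0$. We impose no such restriction.

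A named scheme takes its fixed column or row from a matrix with $\theta_{13}=0$ and $\theta_{12}=\theta_0$, where $\theta_0$ is given in Table 1. That matrix has $s_{23}^2=1/2$, except for DM, which has $s_{23}^2=2/3$. The fixed columns imply

$$
|U_{e1}|^2=\cos^2\theta_0\quad(U_{23}),\qquad |U_{e2}|^2=\sin^2\theta_0\quad(U_{13}).\tag{5}
$$

For schemes other than DM, the fixed row has squared moduli $(\sin^2\theta_0,\cos^2\theta_0,1)/2$, so that $a=1/\sin\theta_0$ and $b=\cot\theta_0$. (A few entries in Table 1 of Ref. [9] differ from these values and appear to be misprints.) Inserting a fixed τ row in $\Delta_i=1-|U_{ei}|^2-2|U_{\tau i}|^2$ and using Eq. (3), we find

$$
|C|=\tan^2\theta_{13},\qquad |X|=\frac{|s_{12}^2-\sin^2\theta_0+s_{13}^2\cos2\theta_{12}|}{s_{13}}\qquad(U^{13},U^{12}).\tag{6}
$$

A fixed μ row only reverses the signs of $C$ and $X$. Equations (5) and (6) are forms of known mixing sum rules [6,17]. Such rules have recently been confronted with JUNO data [18].

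**Table 1.** The named schemes. The last line is Eq. (6) at the NO best fit of Sect. 4.

| | TBM | BM | GRM1 | GRM2 | HM | DM |
|---|---|---|---|---|---|---|
| $\sin^2\theta_0$ | $1/3$ | $1/2$ | $(5-\sqrt5)/10$ | $(5-\sqrt5)/8$ | $1/4$ | $1/2$ |
| $\lvert X\rvert$ | 0.138 | 1.25 | 0.242 | 0.219 | 0.419 | – |

## 3. Approximate μ-τ reflection symmetry

Let $\Phi={\rm diag}(e^{i\varphi_e},e^{i\varphi_\mu},e^{i\varphi_\tau})$ contain the unphysical phases, and let $u_i$ be the columns of $\Phi U$. The general flavor neutrino mass matrix is

$$
M=\sum_i\lambda_i\,u_iu_i^T,\qquad |\lambda_i|=m_i,\qquad Mu_i^*=\lambda_iu_i ,\tag{7}
$$

where the $\lambda_i$ carry the Majorana phases. The exact symmetry is $MP=PM^*$, where $P$ exchanges μ and τ.

We say that the symmetry holds with accuracy $\epsilon<1$ if, for some $\Phi$,

$$
\begin{aligned}
|M_{e\tau}-M_{e\mu}^*|&\le\epsilon_1|M_{e\mu}|,&\qquad |M_{\tau\tau}-M_{\mu\mu}^*|&\le\epsilon_2|M_{\mu\mu}|,\\
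|M_{ee}-M_{ee}^*|&\le\epsilon_3|M_{ee}|,& |M_{\mu\tau}-M_{\mu\tau}^*|&\le\epsilon_4|M_{\mu\tau}|,
\end{aligned}\tag{8}
$$

with $\epsilon_k\ge0$ and $\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4\le\epsilon$.

The criterion of Ref. [9] is $\epsilon_1+\epsilon_2\le0.1$, and Ref. [10] adds $\epsilon_3=\epsilon_4=0$. The second line of Eq. (8) is needed if $\epsilon=0$ is to imply the exact symmetry. Our first inequality uses only the first line, so it also holds under the criterion of Ref. [9].

We define

$$
h_\alpha=\sum_im_i|U_{\alpha i}|^2,\qquad h=\max_\alpha h_\alpha,\qquad m_\beta^2=\sum_im_i^2|U_{ei}|^2 .
$$

Since $m_\beta^2=(MM^\dagger)_{ee}$, we have

$$
A\equiv|M_{e\mu}|^2+|M_{e\tau}|^2=m_\beta^2-|M_{ee}|^2 .
$$

The Cauchy–Schwarz inequality applied to Eq. (7), and the relation $A\ge2|M_{e\mu}||M_{e\tau}|\ge2(1-\epsilon)|M_{e\mu}|^2$, give respectively

$$
|M_{\alpha\alpha'}|\le\sqrt{h_\alpha h_{\alpha'}},\qquad 2|M_{e\mu}|^2\le\frac{A}{1-\epsilon}.\tag{9}
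$$

First, we bound the atmospheric angle. The element $M_{\mu\tau}$ cancels in $D=(MM^\dagger)_{\mu\mu}-(MM^\dagger)_{\tau\tau}$, which leaves

$$
D=p+q,\qquad p=|M_{e\mu}|^2-|M_{e\tau}|^2,\qquad q=|M_{\mu\mu}|^2-|M_{\tau\tau}|^2 .
$$

By Eq. (8), $|M_{\tau\tau}|$ lies between $(1-\epsilon_2)|M_{\mu\mu}|$ and $(1+\epsilon_2)|M_{\mu\mu}|$. Hence

$$
-\epsilon_2(2+\epsilon)h_\mu^2\le q\le2\epsilon_2h_\mu^2 .
$$

In the same way, $p\le2\epsilon_1|M_{e\mu}|^2\le\epsilon_1A/(1-\epsilon)$. If $p<0$, then $|M_{e\mu}|<|M_{e\tau}|$, and so

$$
-p\le\epsilon_1|M_{e\mu}|\,(|M_{e\mu}|+|M_{e\tau}|)\le\epsilon_1A .
$$

Adding the bounds on $p$ and $q$, we obtain for either ordering

$$
\boxed{\;-\epsilon\max\{(2+\epsilon)h_\mu^2,\;A\}\;\le\;D\;\le\;\epsilon\max\Big\{2h_\mu^2,\;\frac{A}{1-\epsilon}\Big\}.\;}\tag{10}
$$

The coefficient of $h_\mu^2$ is almost optimal. To see this, take $\theta_{23}=45^\circ$, $\delta=270^\circ$, $\lambda_i=m_i$ and $\Phi={\rm diag}(1,1,-1)$. The resulting matrix is exactly symmetric for any masses, and

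$$
{\rm Re}\,M_{\mu\mu}=h_\mu-s_{13}^2\hat m,\qquad \hat m\equiv c_{12}^2m_1+s_{12}^2m_2 .
$$

Multiplying its ττ element by $1\mp\epsilon$ gives $D=\pm\epsilon(2\mp\epsilon)|M_{\mu\mu}|^2$, while $h_\mu=(\sqrt{MM^\dagger})_{\mu\mu}$ changes continuously. As $\epsilon\to0$, the ratio $|D|/(2\epsilon h_\mu^2)$ therefore tends to a value of at least $(1-s_{13}^2\hat m/h_\mu)^2$. This exceeds 0.99 for NO with $\sum m_i<0.0642$ eV.

Next, we bound the Dirac phase for NO. We express $X$ through two overlaps between the mass eigenvectors and their reflections. Each overlap is then bounded by the symmetry breaking divided by a mass gap, an idea borrowed from eigenvector perturbation theory [19].

Write $\langle u,v\rangle=u^TPv$, and introduce the unit vectors

$$
\begin{aligned}
f&=c_{12}u_1+s_{12}u_2=\Phi\,(c_{13},\,-s_{23}s_{13}e^{i\delta},\,-c_{23}s_{13}e^{i\delta})^T,\\
g&=-s_{12}u_1+c_{12}u_2=\Phi\,(0,\,c_{23},\,-s_{23})^T .
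\end{aligned}
$$

With $\omega=e^{i(\varphi_\mu+\varphi_\tau)}$ and $z=e^{2i\varphi_e}/\omega$, direct multiplication gives

$$
\begin{aligned}
&\langle f,f\rangle=\omega(zc_{13}^2+Ss_{13}^2e^{2i\delta}),\qquad \langle g,g\rangle=-\omega S,\qquad \langle f,g\rangle=-\omega Cs_{13}e^{i\delta},\\
&\langle f,u_3\rangle=\omega s_{13}c_{13}(ze^{-i\delta}-Se^{i\delta}),\qquad \langle g,u_3\rangle=\omega c_{13}C .
\end{aligned}\tag{11}
$$

We also have $\langle u_1,u_2\rangle=\sigma(\langle f,f\rangle-\langle g,g\rangle)+\cos2\theta_{12}\langle f,g\rangle$. The unknown phase $z$ then cancels in the exact identity

$$
\omega X=e^{-i\delta}\langle u_1,u_2\rangle-\sigma\cot\theta_{13}\,\langle f,u_3\rangle .\tag{12}
$$

The symmetry breaking is described by the anti-Hermitian matrix $B=MP-PM^*$. Its elements are

$$
\begin{aligned}
&B_{ee}=M_{ee}-M_{ee}^*,&&B_{\mu\mu}=B_{\tau\tau}=M_{\mu\tau}-M_{\mu\tau}^*,\\
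&B_{e\mu}=-B_{e\tau}^*=M_{e\tau}-M_{e\mu}^*,&&B_{\mu\tau}=M_{\mu\mu}-M_{\tau\tau}^* .
\end{aligned}
$$

Equations (8) and (9) imply

$$
x\equiv\sqrt2\,|B_{e\mu}|\le\frac{\epsilon_1m_\beta}{\sqrt{1-\epsilon}},\qquad
y\equiv|B_{\mu\tau}|+|B_{ee}|+|B_{\mu\mu}|\le(\epsilon_2+\epsilon_3+\epsilon_4)\,h .\tag{13}
$$

Let $u$ and $v$ be orthonormal, and put $n_u=\sqrt{1-|u_e|^2}$ and $n_v=\sqrt{1-|v_e|^2}$. We split $u^\dagger Bv$ into three parts and apply the Cauchy–Schwarz inequality to each.

- The $e\mu$, $e\tau$, $\mu e$ and $\tau e$ elements contribute at most $x(|u_e|n_v+n_u|v_e|)\le x$.
- The $\mu\tau$ and $\tau\mu$ elements contribute at most $|B_{\mu\tau}|n_un_v$.
- By orthogonality, the diagonal elements contribute $(B_{\mu\mu}-B_{ee})(u_\mu^*v_\mu+u_\tau^*v_\tau)$. Its modulus is at most $(|B_{ee}|+|B_{\mu\mu}|)n_un_v$.

Therefore

$$
|u^\dagger Bv|\le x+n_un_v\,y .\tag{14}
$$

For the pair $(u_1,u_2)$, the product $n_un_v$ equals $\kappa\equiv\sqrt{\sigma^2c_{13}^4+s_{13}^2}$. For the pair $(f,u_3)$, it equals $s_{13}c_{13}$.

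On the other hand, $u^\dagger Bv=\langle Mu^*,v\rangle-\langle u,Mv^*\rangle^*$. Equation (7) then gives

$$
\begin{aligned}
u_1^\dagger Bu_2&=\lambda_1\langle u_1,u_2\rangle-\lambda_2^*\langle u_1,u_2\rangle^*,\\
f^\dagger Bu_3&=(c_{12}^2\lambda_1+s_{12}^2\lambda_2)\langle f,u_3\rangle+\sigma(\lambda_2-\lambda_1)\langle g,u_3\rangle-\lambda_3^*\langle f,u_3\rangle^* .
\end{aligned}
$$

The triangle inequality, together with Eqs. (11) and (14), yields

$$
\begin{aligned}
(m_2-m_1)\,|\langle u_1,u_2\rangle|&\le x+\kappa y,\\
(m_3-\hat m)\,|\langle f,u_3\rangle|&\le x+s_{13}c_{13}y+\sigma c_{13}(m_1+m_2)|C| .
\end{aligned}\tag{15}
$$

Both mass gaps are positive for NO. Substituting Eqs. (13) and (15) into Eq. (12), we arrive at

$$
\boxed{\;|X|\le\epsilon\max\{K_1,K_2\}+K_3|C|,\;}\tag{16}
$$

where

$$
\begin{aligned}
K_1&=\frac{m_\beta}{\sqrt{1-\epsilon}}\left(\frac1{m_2-m_1}+\frac{\sigma\cot\theta_{13}}{m_3-\hat m}\right),\\
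K_2&=h\left(\frac{\kappa}{m_2-m_1}+\frac{\sigma c_{13}^2}{m_3-\hat m}\right),\qquad
K_3=\frac{\sigma^2c_{13}^2\,(m_1+m_2)}{s_{13}\,(m_3-\hat m)} .
\end{aligned}\tag{17}
$$

For $m_1\ll m_2\ll m_3$ and small $\theta_{13}$, the leading term of Eq. (16) is $|\cos\delta|\lesssim\epsilon m_3/(4m_2)$. The first-order shift in Eq. (25) of Ref. [13], whose breaking parameter is about half our $\epsilon_2$, reaches this value. For realistic parameters we do not claim that Eq. (16) is optimal. It is roughly 1.5 times the first-order estimate, but it remains valid far from the symmetric point.

Finally, increase the lightest mass at fixed oscillation parameters. Then $h_\alpha$, $m_\beta$ and $m_1+m_2$ increase. For NO, both gaps in Eq. (15) decrease, because $dm_i/dm_1=m_1/m_i$. All the $K_j$ therefore increase. If Eq. (16) fails at some $m_1$, it fails at every smaller $m_1$.

## 4. Experimental constraints

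We use NuFIT 7.0 [11] in its "ATM-IC23" variant, which includes the 207-day JUNO data. Masses are in meV unless another unit is shown. For NO, with $3\sigma$ ranges in parentheses,

$$
\begin{aligned}
&s_{12}^2=0.3039\ (0.2875\text{–}0.3212),&&s_{13}^2=0.02240\ (0.02069\text{–}0.02400),\\
&s_{23}^2=0.480\ (0.441\text{–}0.581),&&\delta/^\circ=207^{+24}_{-38}\ (117\text{–}406),\\
&\Delta m_{21}^2=74.51,&&\Delta m_{31}^2=2514 .
\end{aligned}\tag{18}
$$

The IO best fit is

$$
\begin{aligned}
&s_{12}^2=0.3034,\quad s_{13}^2=0.02245,\quad s_{23}^2=0.553,\quad\delta=287^\circ,\\
&\Delta m_{21}^2=74.38,\quad\Delta m_{32}^2=-2526 .
\end{aligned}\tag{19}
$$

In ΛCDM, the 95% upper limits on $\sum m_i$ are 0.12 eV from Planck with baryon acoustic oscillations [20], 0.071 eV from DESI 2024 [21], 0.0642 eV from DESI DR2 [22], and 0.0592 eV from the 2026 DESI analysis [12].

We take $\epsilon=0.1$, as in Ref. [9], and fix the two mass splittings at their best-fit values. We do the same for $\theta_{12}$ and $\theta_{13}$ unless stated otherwise. All numbers below follow by direct substitution. Since $m_1<m_2$, we may use

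$$
h_\alpha\le m_2+|U_{\alpha3}|^2(m_3-m_2),\tag{20}
$$

whose right-hand side also increases with the lightest mass.

We begin with the IO best fit, where Eq. (4) gives $D=-262$. Suppose that $m_3\le19$. Then $m_2<53.74$, $h_\mu<34.97$ and $m_\beta^2<2780$. Moreover,

$$
|M_{ee}|\ge|U_{e1}|^2m_1-|U_{e2}|^2m_2-|U_{e3}|^2m_3\tag{21}
$$

gives $|M_{ee}|>18.3$, so that $A<2450$. Equation (10) now requires $D>-257$, which is a contradiction. Hence $m_3>19$ meV and

$$
\sum m_i>0.125\ {\rm eV}\qquad\text{(IO best fit)}.\tag{22}
$$

This exceeds even the 0.12 eV limit, which oscillations alone leave open for IO.

At the NO best fit, $|X|=0.821$ and $|C|=0.04$. For $m_1=13$ we have $m_2=15.605$ and $m_3=51.80$, which give $K_1<7.70$, $K_2<6.60$ and $K_3<1.05$. The right-hand side of Eq. (16) is then below 0.813, so $m_1>13$ meV. The right-hand side of Eq. (21) increases with $m_1$, and we conclude that

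$$
\sum m_i>0.080\ {\rm eV},\qquad |M_{ee}|>3.0\ {\rm meV}\qquad\text{(NO best fit)}.\tag{23}
$$

The DESI 2024 limit used against IO in Ref. [9] thus excludes the NO best fit as well. With the DR2 limit, this exclusion persists up to $\epsilon=0.26$. In that case $m_1<4.26$, $K_1<2.92$, $K_2<2.99$ and $K_3<0.44$, so Eq. (16) allows only $|X|<0.80$.

We now leave $\theta_{23}$ and $\delta$ completely free for NO. With $t=2s_{23}^2-1$, Eq. (4) gives $|D-2407\,t|<11.2$. Combining this with Eqs. (10) and (20) gives the windows for $s_{23}^2$ in Table 2.

For example, in the middle column $s_{23}^2=0.543$ needs $D>195.8$, whereas Eq. (10) allows only $D<195.1$. Likewise, $s_{23}^2=0.463$ needs $D<-166.9$, whereas Eq. (10) requires $D>-165.3$. The violation persists beyond these endpoints, because the required $|D|$ grows with slope 2407 in $|t|$ and the allowed value with slope below $0.2\,m_3^2<520$.

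Inside each window, we insert the largest $h$ and $|C|$ in Eq. (16) and use

$$
|\cos\delta|\le\frac{|X|+s_{13}|C|\cos2\theta_{12}}{2\sigma S}.
$$

**Table 2.** Necessary conditions for NO with $\epsilon=0.1$. The entries below the $s_{23}^2$ line are upper bounds.

| Limit on $\sum m_i$ | 0.0592 eV | 0.0642 eV | 0.071 eV |
|---|---|---|---|
| Largest $(m_1,m_2,m_3)$ | (0.42, 8.642, 50.14) | (4.26, 9.626, 50.32) | (8.25, 11.940, 50.81) |
| $s_{23}^2$ | 0.464–0.542 | 0.463–0.543 | 0.459–0.547 |
| $h$ | 30.64 | 31.23 | 32.73 |
| $K_1,\ K_2,\ K_3$ | 1.74, 2.06, 0.27 | 2.64, 3.08, 0.44 | 4.40, 4.56, 0.68 |
| $\lvert X\rvert$ | 0.229 | 0.346 | 0.520 |
| $\lvert\cos\delta\rvert$ | 0.256 | 0.384 | 0.574 |
| Distance of $\delta$ from $90^\circ$ or $270^\circ$ | $15^\circ$ | $23^\circ$ | $36^\circ$ |

The $1\sigma$ interval $169^\circ\le\delta\le231^\circ$ of Eq. (18) has $|\cos\delta|>0.62$. Under each of the three limits, this whole interval is incompatible with the approximate symmetry, for every $\theta_{23}$ and all Majorana phases.

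Finally, we turn to the named schemes. We assume $\sum m_i<0.0642$ eV, which leaves only NO, and let $\theta_{12}$ and $\theta_{13}$ vary over their $3\sigma$ ranges.

Several cases are removed by the known sum rules alone. The ranges $0.662<|U_{e1}|^2<0.698$ and $0.280<|U_{e2}|^2<0.315$ are compatible with Eq. (5) only for TBM in $U_{23}$. Among the fixed-row cases, BM would need $|X|>1$ and DM would need $s_{23}^2>0.65$.

Fixed-row HM is compatible with oscillation data, but not with the approximate symmetry. In Eq. (6), its $|X|$ increases with $s_{12}^2$ and decreases with $s_{13}$ over the allowed ranges. Therefore

$$
|X|\ge\frac{0.0375+0.425\times0.024}{\sqrt{0.024}}>0.307 .\tag{24}
$$

The fixed row has $h_\alpha=(m_1+3m_2+4m_3)/8$. For the other of the μ and τ rows, $h_\alpha$ is smaller by $h_e-(3m_1+m_2)/4$, which is positive because $|U_{e1}|^2<3/4$. Since also $h_e<11$, we have $h<29.31$.

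Over the $3\sigma$ ranges we further have $\sigma<0.467$, $\kappa<0.4814$, $\cot\theta_{13}<6.89$, $m_\beta^2<102$, $m_2-m_1>5.365$ and $m_3-\hat m>44.3$. These give $K_1<2.76$, $K_2<2.94$ and $K_3|C|<0.011$. Equation (16) then requires

$$
|X|<0.305 ,\tag{25}
$$

which contradicts Eq. (24). Thus HM, like BM and DM, is excluded in all four unified matrices for both orderings.

With the 2026 limit and best-fit $\theta_{12}$ and $\theta_{13}$, more can be said. The fixed-row schemes of Eq. (6) have $h\le(m_2+m_3)/2<29.40$, and Eq. (16) gives $|X|<0.204$. By Table 1, this also excludes GRM1 and GRM2 and leaves only TBM. This last statement does not extend to the full $3\sigma$ range of $\theta_{12}$.

## 5. Summary

We have derived two inequalities, Eqs. (10) and (16), that relate the breaking of μ-τ reflection symmetry to $\theta_{23}$, $\delta$ and the neutrino masses. The first holds for both orderings and the second for NO. Neither involves an expansion or an assumption about the Majorana phases.

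For a 10% breaking, they raise the minimum of $\sum m_i$ from 0.100 eV to above 0.125 eV at the IO best fit, and from 0.059 eV to above 0.080 eV at the NO best fit. With the DESI DR2 limit, NO is confined to $0.463<s_{23}^2<0.543$ and $|\cos\delta|<0.39$. Fixed-row HM, which oscillations alone allow, is then excluded.

These results are necessary conditions and do not constitute a combined likelihood analysis. The mass bounds are independent of cosmology, but the exclusions assume ΛCDM and do not follow from the weaker limit of 0.166 eV for evolving dark energy [12]. The point $\theta_{23}=45^\circ$, $\delta=270^\circ$ is still inside the $3\sigma$ ranges. It admits the exact symmetry for every spectrum, so no bound of this kind can remove it. A measurement of $\theta_{23}$ or $\delta$ outside Table 2 would exclude the approximate symmetry for every mixing scheme under the corresponding mass limit.
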